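\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Leading terms of the integrated density of states for random Schr\"odinger operators with general repulsive pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrated density of states $N(\lambda)$ is studied for Schr\"odinger operators whose nonpositive potentials are generated by a stationary Gibbs point process with a pair potential $\varphi\ge0$. For bounded single site potentials, the leading term of $\log N(\lambda)$ as $\lambda\downarrow-\infty$ is determined for every measurable $\varphi$ that has an integrable tail and lies between two positive constants near the origin. It is also determined for pair potentials that vanish or diverge like a power at the origin, where the orders $|\lambda|\log|\lambda|$, $\lambda^2$, $\lambda^2\log|\lambda|$ and $|\lambda|^{1+s/d}$ occur. For single site potentials with a power singularity, a transition between a classical and a quantum regime is located, and the leading term is obtained on both sides of it.

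\medskip\noindent{\bf MSC2020 subject classifications:} Primary 82B44, Secondary 60G55; 60K35; 31C20.
\end{abstract}

\section{Introduction}

This paper concerns the operator
\begin{equation}
H_\eta=-\Delta+V_\eta,\qquad V_\eta(x)=\int_{\R^d}u_0(x-y)\,\eta(dy)
\end{equation}
on $L^2(\R^d)$. The \emph{single site potential} $u_0$ is nonpositive, and $\eta$ is a stationary Gibbs point process with a pair potential $\varphi\ge0$. The \emph{integrated density of states (IDS)} $N(\lambda)$ is the number of states per unit volume with energy at most $\lambda$. Precise definitions are in Section \ref{sec:gibbs}, and the general theory is in \cite{CL,PF}. All asymptotic relations for $N$ refer to $\lambda\downarrow-\infty$.

For a Poisson process and a bounded continuous $u_0$, Pastur \cite{Pastur} proved that
\begin{equation}\label{pastur}
\log N(\lambda)\sim-|\lambda|\log|\lambda|/\|u_0\|_\infty .
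\end{equation}
Klopp and Pastur \cite{KP} treated singular $u_0$. Nakagawa \cite{N1} showed that \eqref{pastur} persists for sufficiently weak interactions, and that a stronger repulsion can give
\begin{equation}\label{nakagawa}
\log N(\lambda)\sim-\frac{\varphi(0)}{2\|u_0\|_S^2}\lambda^2,\qquad
\|u_0\|_S^2=\sup\Big\{\sum_ju_0(x_j)^2\ \Big|\ x_i-x_j\notin S\ (i\ne j)\Big\}.
\end{equation}
Here $u_0$ is continuous with compact support, and $\varphi$ has a special shape: it is continuous at the origin, at least $\varphi(0)>0$ on a bounded star-shaped set $S$, and zero outside $S$. In particular, $\varphi$ cannot be continuous on $\R^d$. For other $\varphi$ lying between two positive constants near the origin, \cite{N1} gives the order of $\log N(\lambda)$ but not its leading term. More recently, Nakagawa \cite{N2} studied singular $u_0$ for finite range interactions in a uniqueness regime. For the Strauss process, that paper obtains the order of $\log N(\lambda)$ for a wide class of $u_0$, and the leading constant under conditions relating the support of $u_0$ to the interaction range.

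Our first aim is to remove the condition on the shape of $\varphi$. In Theorem \ref{thm:bounded} we prove that
\begin{equation}
\log N(\lambda)\sim-\frac{\lambda^2}{2\|u_0\|_\varphi^2}
\end{equation}
for every measurable $\varphi$ lying between two positive constants near the origin, where $\|u_0\|_\varphi$ is defined by a variational formula. Neither $\varphi$ nor the bounded function $u_0$ needs to be continuous or compactly supported.

Our second aim is to treat interactions that vanish or diverge at the origin. For example, let $u_0$ be continuous, let $\varphi$ be continuous on $\R^d\setminus\{0\}$, and let $\varphi(x)\sim c|x|^{-s}$ as $x\to0$ with $s\in\R$. Under decay conditions at infinity, Theorems \ref{thm:weak}, \ref{thm:bounded} and \ref{thm:singular} give
\begin{equation}
-\log N(\lambda)\sim
\begin{cases}
(1+d/|s|)\,\|u_0\|_\infty^{-1}\,|\lambda|\log|\lambda| & (s<0),\\[2pt]
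K_1\lambda^2 & (0\le s<d),\\[2pt]
\frac c2\,|B(0,1)|\,\|u_0\|_2^{-2}\,\lambda^2\log|\lambda| & (s=d),\\[2pt]
\frac c2\,C_{s,d}\,\big(|\lambda|/\|u_0\|_{1+d/s}\big)^{1+s/d} & (s>d).
\end{cases}
\end{equation}
Here $K_1$ is a minimal $\varphi$-energy, and $C_{s,d}$ is the constant of Hardin and Saff \cite{HS}.

Theorem \ref{thm:singular} also allows $u_0(x)\sim-b|x|^{-\nu}$ as $x\to0$. For $s>0$, the last three lines remain valid as long as $\nu<s/\max\{2,1+s/d\}$. Above this threshold the kinetic energy contributes and the exponent changes. For instance, screened Coulomb impurities in $\R^3$ that repel each other by a screened Coulomb force give $\log N(\lambda)\sim-K_0|\lambda|^{3/2}$, with $K_0$ expressed by the Pekar energy. All our results hold at every activity and for every stationary Gibbs point process.

The proofs follow the physical idea of the optimal fluctuation (see e.g. \cite{HL}): one looks for the cheapest configuration that produces an eigenvalue below $\lambda$. As in \cite{N1}, the lower bounds come from forcing many points into a bounded region. For the upper bounds, we use a localization argument and deterministic inequalities between the ground state energy and the Gibbs energy. These take the place of the Laplace functional in \cite{N1} and the periodic approximation in \cite{KP,N2}.

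Section \ref{sec:gibbs} fixes the setting and proves two general estimates of the IDS. Sections \ref{sec:weak}, \ref{sec:bounded} and \ref{sec:singular} treat weak, bounded and singular interactions, respectively.

\section{Gibbs point processes}\label{sec:gibbs}

We write $\Lambda_L=(-L/2,L/2)^d$ and $Q_j=j+[0,1)^d$ for $j\in\mathbb Z^d$. The closed ball is denoted by $B(x,r)$, and Lebesgue measure by $|\cdot|$. For a measure $\mu$, we put $\mu(f)=\int f\,d\mu$, $\mu_\Lambda=\mu(\cdot\cap\Lambda)$ and
\[
M(\mu,r)=\sup_{x\in\R^d}\mu(B(x,r)).
\]
The letter $C$ denotes positive constants that may change from line to line. The following two conditions are assumed throughout.

\begin{description}
\item[(P)] $\varphi:\R^d\to[0,\infty]$ is Borel and symmetric, and $\int_{|x|>R_0}\varphi\,dx<\infty$ for some $R_0>0$.
\item[(U)] $u_0\le0$ is Borel and not almost everywhere zero. It satisfies $\sum_j\sup_{Q_j}|u_0|1_{\{|x|\ge1\}}<\infty$, and $|u_0(x)|\le C|x|^{-\nu}$ for $0<|x|\le1$, with some $0\le\nu<\min\{2,d\}$.
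\end{description}

For $x=(x_1,\dots,x_n)\in(\R^d)^n$, let $\xi_x=\sum_i\delta_{x_i}$ and $U(\xi_x)=\sum_{i<j}\varphi(x_i-x_j)$. Fix an activity $z>0$. For a bounded Borel set $\Lambda$, define the measure $\mathcal L_\Lambda$ on finite configurations by
\[
\int F\,d\mathcal L_\Lambda=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}F(\xi_x)\,dx .
\]

\begin{definition}
A simple point process $\eta$ is a \emph{Gibbs point process} for $\varphi$ if, for every bounded Borel set $\Lambda$, the conditional law of $\eta_\Lambda$ given $\eta_{\Lambda^c}=\gamma$ is
\[
Z_\Lambda(\gamma)^{-1}e^{-U(\xi)-W(\xi,\gamma)}\mathcal L_\Lambda(d\xi),\qquad W(\xi,\gamma)=\iint\varphi(x-y)\,\xi(dx)\gamma(dy),
\]
where $Z_\Lambda(\gamma)\in[1,e^{z|\Lambda|}]$ is the normalizing constant.
\end{definition}

See \cite{Dereudre,Ruelle} for existence. From now on, $\eta$ is any stationary Gibbs point process for $\varphi$, with law $P$ and expectation $\EE$.

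\begin{lemma}\label{lem:density}
The law of $\eta_\Lambda$ has a density $f_\Lambda\le e^{-U}$ with respect to $\mathcal L_\Lambda$. In particular,
\begin{equation}\label{expmom}
\EE\,e^{U(\eta_\Lambda)}\le e^{z|\Lambda|},\qquad P(\eta(\Lambda)=n)\le(z|\Lambda|)^n/n! .
\end{equation}
If $\Lambda=\Lambda_{L+2R_0}$ and $\xi$ consists of $n$ points of $\Lambda_L$, then $f_\Lambda(\xi)\ge e^{-U(\xi)-C(n+1)}$, with $C$ independent of $n$ and $\xi$.
\end{lemma}

\begin{proof}
The density is $f_\Lambda(\xi)=e^{-U(\xi)}\EE[Z_\Lambda(\eta_{\Lambda^c})^{-1}e^{-W(\xi,\eta_{\Lambda^c})}]$, which gives the upper bounds. By \eqref{expmom} and stationarity, $\eta$ has a finite constant intensity. In the last situation, \textbf{(P)} therefore gives $\EE W(\xi,\eta_{\Lambda^c})\le Cn$, and Jensen's inequality applies.
\end{proof}

Put $u(x)=-u_0(-x)$. A \emph{test function} is a real $\psi\in C_c^\infty(\R^d)$ with $\|\psi\|_2=1$. For a test function $\psi$ and a finite configuration $\xi$, we set
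\[
w_\psi(y)=\int u(y-x)\psi(x)^2dx,\qquad E(\xi)=\inf_\psi\big\{\|\nabla\psi\|_2^2-\xi(w_\psi)\big\}.
\]
The function $w_\psi$ is continuous, and $E(\xi)$ is the bottom of the spectrum of $H_\xi$. Singularities are controlled by the next inequality.

\begin{lemma}\label{lem:form}
There are $\alpha,C>0$ such that, for all $\ell>0$, $\delta\in(0,1]$, $\psi\in H^1(\R^d)$ and all measures $\mu$,
\[
\iint_{|x-y|\le\delta\ell}\frac{|\psi(x)|^2}{|x-y|^{\nu}}\,dx\,\mu(dy)\le C\delta^\alpha M(\mu,\ell)\,\ell^{2-\nu}\big(\|\nabla\psi\|_2^2+\ell^{-2}\|\psi\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $\nu+\alpha<\min\{2,d\}$. Then $|x|^{-\nu-\alpha}\in L^p(B(0,1))$ for some $p>\max\{1,d/2\}$. H\"older's and Sobolev's inequalities and scaling give
\[
\int_{B(y,\ell)}\frac{|\psi(x)|^2}{|x-y|^{\nu+\alpha}}dx\le C\ell^{2-\nu-\alpha}\int_{B(y,\ell)}\big(|\nabla\psi|^2+\ell^{-2}|\psi|^2\big)dx.
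\]
Multiply by $(\delta\ell)^\alpha$ and integrate against $\mu(dy)$.
\end{proof}

Let $\cN(\lambda,\Lambda)$ be the number of eigenvalues at most $\lambda$ of $H_\eta$ on the cube $\Lambda$ with the Dirichlet condition, the operator being defined by its quadratic form. We define
\begin{equation}\label{ids}
N(\lambda)=\lim_{L\to\infty}L^{-d}\,\EE\,\cN(\lambda,\Lambda_L)=\sup_{L>0}L^{-d}\,\EE\,\cN(\lambda,\Lambda_L).
\end{equation}
The limit exists and equals the supremum because $\cN$ is superadditive over disjoint cubes. For an ergodic process this is the usual IDS at its continuity points (see \cite{CL,PF}).

\begin{proposition}\label{prop:ids}
\begin{description}
\item[(a)] Fix $L>0$. Let $\lambda<0$, let $\psi$ be a test function supported in $\Lambda_L$, and let $A\subset(\Lambda_L)^n$ be a Borel set on which $\xi_x(w_\psi)\ge|\lambda|+\|\nabla\psi\|_2^2$. Then, with $C$ independent of $\lambda,\psi,n$ and $A$,
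\[
\log N(\lambda)\ge\log|A|-\log n!-\esssup_{x\in A}U(\xi_x)-C(n+1).
\]
\item[(b)] Let $\Theta$ be increasing and convex on $[0,\infty)$ with $\Theta(0)=0$, and suppose that $\EE\,e^{a\Theta(\eta(Q_0))}<\infty$ for some $a>0$. For any $\veps\in(0,1)$ and $K>0$, there are $L$ and $C$ such that, for all sufficiently negative $\lambda$,
\[
N(\lambda)\le C\Big\{P\big(E(\eta_{\Lambda_L})\le(1-\veps)\lambda\big)+e^{-K\Theta(|\lambda|)}\Big\}^{1-\veps}.
\]
\end{description}
\end{proposition}

\begin{proof}
(a) If the restriction of $\eta$ to $\Lambda_{L+2R_0}$ equals $\xi_x$ for some $x\in A$, then $\cN(\lambda,\Lambda_L)\ge1$, since $u\ge0$. Now apply Lemma \ref{lem:density} and \eqref{ids}.

(b) Take $\chi\in C_c^\infty(\Lambda_2)$ such that the functions $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, satisfy $\sum_j\chi_j^2=1$. The IMS localization formula (see \cite{CFKS}) gives
\begin{equation}\label{ims}
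\sum_j\|\nabla(\chi_j\psi)\|_2^2\le\|\nabla\psi\|_2^2+C_0\|\psi\|_2^2 .
\end{equation}
The map $\psi\mapsto(\chi_j\psi)_j$ preserves the $L^2$ norm and the potential energy. Hence the min-max principle bounds $\cN(\lambda,\Lambda_L)$ by the sum of $\cN(\lambda+C_0,j+\Lambda_2)$ over the cubes $j+\Lambda_2$ that meet $\Lambda_L$. It follows that $N(\lambda)\le\EE\,\cN(\lambda+C_0,\Lambda_2)$.

Put $v_j=\sup\{u(y-x)\mid y\in Q_j,\ x\in\Lambda_2,\ |y-x|\ge1\}$, with $\sup\emptyset=0$. By \textbf{(U)}, $\sum_jv_j<\infty$. Thus $Y=1+\eta(\Lambda_4)+\sum_jv_j\eta(Q_j)$ has all moments, by \eqref{expmom}. Lemma \ref{lem:form} with $\ell=1$, $\mu=\eta_{\Lambda_4}$ and $\delta^\alpha$ a small multiple of $1/Y$ yields
\[
\int|V_\eta||\psi|^2dx\le\tfrac12\|\nabla\psi\|_2^2+CY^C\|\psi\|_2^2\qquad(\psi\in H_0^1(\Lambda_2)).
\]
Therefore $\cN(0,\Lambda_2)\le CY^C$. By H\"older's inequality, for $\lambda\le-C_0$,
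\begin{equation}\label{holder}
N(\lambda)\le C\,P\big(\cN(\lambda+C_0,\Lambda_2)\ge1\big)^{1-\veps}.
\end{equation}

For $L\ge4$, the points outside $\Lambda_L$ contribute at most $Y_L=\sum_{Q_j\not\subset\Lambda_L}v_j\eta(Q_j)$ to $|V_\eta|$ on $\Lambda_2$. If $\veps|\lambda|\ge2C_0$, the event in \eqref{holder} therefore implies that $E(\eta_{\Lambda_L})\le(1-\veps)\lambda$ or $Y_L\ge\veps|\lambda|/2$.

The sum $\beta_L=\sum_{Q_j\not\subset\Lambda_L}v_j$ tends to zero as $L\to\infty$. If $\beta_L=0$, then $Y_L=0$. If $0<\beta_L\le\veps/2$, Jensen's inequality and stationarity give $\EE\,e^{a\Theta(Y_L/\beta_L)}\le\EE\,e^{a\Theta(\eta(Q_0))}$. By the convexity of $\Theta$,
\[
P(Y_L\ge\veps|\lambda|/2)\le C\exp\Big(-\frac{a\veps}{2\beta_L}\Theta(|\lambda|)\Big).
\]
It remains to take $L$ large.
\end{proof}

\section{Weak interactions}\label{sec:weak}

By \cite{N1}, \eqref{pastur} holds if $\varphi$ vanishes fast enough at the origin. When $\varphi$ vanishes only like a power, the order is unchanged but the constant is different.

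\begin{theorem}\label{thm:weak}
Let $u_0$ be bounded, and suppose that $\log\varphi(x)/\log|x|\to p\in(0,\infty)$ as $x\to0$. Then
\[
\log N(\lambda)\sim-\Big(1+\frac dp\Big)\frac{|\lambda|\log|\lambda|}{\|u_0\|_\infty}.
\]
\end{theorem}

\begin{proof}
\emph{(Lower bound)} Fix $0<q<p$ and $0<h<\|u\|_\infty$. By Lebesgue's differentiation theorem, there is a test function $\psi$ such that $w_\psi\ge h$ near some point $y$. Put $n=\lceil(|\lambda|+\|\nabla\psi\|_2^2)/h\rceil$ and $A=B(y,n^{-1/q})^n$. Since $\varphi(x)\le|x|^q$ for small $x\ne0$, we have $U\le Cn$ almost everywhere on $A$ for large $n$. Proposition \ref{prop:ids} (a) gives
\[
\log N(\lambda)\ge-(1+d/q)\,n\log n-Cn .
\]
Let $\lambda\downarrow-\infty$, and then $q\uparrow p$ and $h\uparrow\|u\|_\infty$.

\emph{(Upper bound)} Fix $q>p$ and $L>0$. Divide $\Lambda_L$ into $k$ cubes $Q$ so small that $\varphi(x-y)\ge|x-y|^q$ for distinct $x,y\in Q$. We write $U(\xi_x)$ as the average over $i$ of $\frac n2\sum_{j\ne i}\varphi(x_i-x_j)$. Jensen's inequality and $n!\le n^{n-1}$ then give, for $n\ge1$,
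\[
\int_{Q^n}e^{-U(\xi_x)}dx\le|Q|\Big(\int_{\R^d}e^{-n|y|^q/2}dy\Big)^{n-1}\le C^n(n!)^{-d/q}.
\]
We drop the interactions between different cubes and use Lemma \ref{lem:density} to get
\[
P(\eta(\Lambda_L)=n)\le C^n\sum_{n_1+\dots+n_k=n}\ \prod_{j=1}^k(n_j!)^{-1-d/q}\le C^n\Big(\frac{k^n}{n!}\Big)^{1+d/q}.
\]
Since $E(\xi)\ge-\|u\|_\infty\xi(\R^d)$, it follows that
\[
\log P\big(E(\eta_{\Lambda_L})\le\lambda\big)\le-(1+d/q-o(1))\,|\lambda|\log|\lambda|/\|u\|_\infty .
\]
By \eqref{expmom}, Proposition \ref{prop:ids} (b) applies with $\Theta(t)=t\log(1+t)$. Take $K$ large, and let $\veps\downarrow0$ and $q\downarrow p$.
\end{proof}

\section{Bounded interactions}\label{sec:bounded}

\subsection{Main result}

This section deals with the following condition, which says nothing about $\varphi$ away from the origin. In particular, $\varphi$ may be infinite there.

\begin{description}
\item[(B)] $0<\liminf_{x\to0}\varphi(x)\le\limsup_{x\to0}\varphi(x)<\infty$.
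\end{description}

The value $\varphi(0)$ does not affect the process, so we set $\varphi(0)=\limsup_{x\to0}\varphi(x)$. For a bounded $u_0$, define
\begin{equation}\label{norm}
\|u_0\|_\varphi^2=\sup_{n\ge1}\ \esssup_{x\in(\R^d)^n}\ \frac{\big(\sum_{i=1}^nu_0(x_i)\big)^2}{\sum_{i,j=1}^n\varphi(x_i-x_j)} .
\end{equation}
Note that $\|u_0\|_\varphi=\|u\|_\varphi$, and that $n=1$ shows this number to be positive. For a sufficiently fine grid of cubes $Q$, condition \textbf{(B)} gives
\begin{equation}\label{superstable}
\sum_{i,j}\varphi(x_i-x_j)=2U(\xi_x)+n\varphi(0)\ge C^{-1}\sum_Q\xi_x(Q)^2 .
\end{equation}
Hence $\|u\|_\varphi^2\le C\sum_Q\sup_Qu^2<\infty$.

\begin{theorem}\label{thm:bounded}
Let $u_0$ be bounded, and let $\varphi$ satisfy \textbf{(B)}. Then
\[
\log N(\lambda)\sim-\frac{\lambda^2}{2\|u_0\|_\varphi^2}.
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite[Corollary 4.2]{N1} imply ours. Comparing with \eqref{nakagawa}, we see that $\|u_0\|_\varphi^2=\|u_0\|_S^2/\varphi(0)$ in that case.
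\end{remark}

\begin{example}[Continuous potentials]
If $\varphi$ is finite and continuous and $u_0$ is continuous, approximation by atomic measures gives
\[
\|u_0\|_\varphi^2=\sup_\mu\ \mu(u)^2\Big/\iint\varphi(x-y)\,\mu(dx)\mu(dy),
\]
where $\mu$ ranges over the nonzero finite measures with compact support. Take $\varphi(x)=ae^{-|x|^2}$ and $u_0(x)=-be^{-|x|^2/\tau}$ with $a,b>0$ and $\tau>1$. Then $u=\varphi*\sigma$ for a Gaussian measure $\sigma$. Since $\varphi$ is positive definite, the Cauchy--Schwarz inequality shows that the supremum is $\sigma(u)$. Thus
\[
\log N(\lambda)\sim-\frac a{2b^2}\Big(\frac{2\tau-1}{\tau^2}\Big)^{d/2}\lambda^2 .
\]
The optimal measure is diffuse, in contrast to the finitely many clusters behind \eqref{nakagawa}.
\end{example}

\subsection{Proof of Theorem \ref{thm:bounded}}

For the lower bound, we replace each point of a nearly optimal $x$ in \eqref{norm} by a cluster. As $\varphi$ is only measurable, a small fraction of pairs of positions must be avoided. The next lemma shows that this is cheap. Its proof adapts a pigeonhole argument for complete multipartite subgraphs from extremal graph theory (cf. \cite{Nikiforov}).

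\begin{lemma}\label{lem:blowup}
For any $k\ge1$ and $\veps>0$, there is $\tau>0$ with the following property. Let $B_1,\dots,B_k$ be probability spaces. For $i<j$, let a measurable set of pairs in $B_i\times B_j$ be called forbidden. Suppose that, for every $y\in B_i$, the set of $y'\in B_j$ with $(y,y')$ forbidden has probability at most $\tau$. Sample $m$ points from each $B_i$, all independently. Then, for all large $m$, the probability that no forbidden pair occurs is at least $e^{-\veps m^2}$.
\end{lemma}

\begin{proof}
Let $T_j(m)$ be this probability for $B_1,\dots,B_j$ only, so that $T_1=1$. Put $\sigma=4k\tau$, which we take to be at most one, and let $h=\lceil\sigma m\rceil$ and $D=\binom{2m}{h}^k$.

Let $Y$ consist of $m+h$ points from each of $B_1,\dots,B_j$. There are at most $D$ subsamples $Y_I$ with $m$ points from each space. Let $p(Y_I)$ be the probability that a random $y\in B_{j+1}$ forms no forbidden pair with $Y_I$.

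The expected number of forbidden pairs between $Y$ and $y$ is at most $2km\tau\le h/2$. With probability at least $1/2$ there are at most $h$ of them, and then $y$ forms no forbidden pair with some $Y_I$. Hence $\max_Ip(Y_I)\ge1/(2D)$ for every $Y$. Calling a sample good if it has no forbidden pair, we obtain
\[
(2D)^{-m}1_{\{Y\text{ good}\}}\le\sum_I1_{\{Y_I\text{ good}\}}\,p(Y_I)^m .
\]
Taking expectations gives $T_{j+1}(m)\ge(2D)^{-m-1}T_j(m+h)$. Since $D\le(2em/h)^{kh}$, the numbers $a_j=\limsup_m(-m^{-2}\log T_j(m))$ satisfy
\[
a_1=0,\qquad a_{j+1}\le4a_j+k\sigma\log(2e/\sigma).
\]
Thus $a_k<\veps$ if $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
\emph{(Lower bound)} Almost every $x\in(\R^d)^k$ has the following two properties. Each $x_i$ is a Lebesgue point of $u$. For $i\ne j$ and every rational $q>\varphi(x_i-x_j)$, the point $x_i-x_j$ is a density point of $\{\varphi<q\}$. Fix such an $x$ with
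\[
S_1=\sum_iu(x_i)>0,\qquad S_2=\sum_{i,j}\varphi(x_i-x_j)<\infty .
\]
Fix $0<\veps<S_1/k$, and take $\tau$ from Lemma \ref{lem:blowup}.

We equip $B_i=B(x_i,\delta)$ with normalized Lebesgue measure, and call $(y,y')\in B_i\times B_j$ forbidden if $\varphi(y-y')>\varphi(x_i-x_j)+\veps$. Let $\psi=\delta^{-d/2}\psi_1(\cdot/\delta)$, where $\psi_1$ is a fixed test function supported in $B(0,1)$. For small $\delta$, the following hold:
\begin{itemize}
\item the hypothesis of Lemma \ref{lem:blowup} is satisfied, because $y-y'\in B(x_i-x_j,2\delta)$;
\item $\varphi\le\varphi(0)+\veps$ on $B(0,2\delta)$;
\item $w_\psi\ge u(x_i)-\veps$ on $B_i$ for each $i$.
\end{itemize}
Put $m=\lceil(|\lambda|+\|\nabla\psi\|_2^2)/(S_1-k\veps)\rceil$. Let $A\subset B_1^m\times\dots\times B_k^m$ be the set of configurations without forbidden pairs. Then $\log|A|\ge-\veps m^2-Cm$ for large $m$. On $A$ we have
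\[
\xi(w_\psi)\ge|\lambda|+\|\nabla\psi\|_2^2,\qquad U(\xi)\le\tfrac12m^2(S_2+k^2\veps).
\]
Proposition \ref{prop:ids} (a) yields
\[
\liminf_{\lambda\downarrow-\infty}\lambda^{-2}\log N(\lambda)\ge-\frac{S_2+(k^2+2)\veps}{2(S_1-k\veps)^2}.
\]
Let $\veps\downarrow0$, and then optimize over $k$ and $x$.

\emph{(Upper bound)} By \eqref{norm} and Fubini's theorem, almost every $x\in(\R^d)^n$ satisfies
\[
\sum_iu(x_i-y)\le\|u\|_\varphi\big(2U(\xi_x)+n\varphi(0)\big)^{1/2}\quad\text{for almost every }y.
\]
The right-hand side is therefore an upper bound for $-E(\xi_x)$. For $x\in(\Lambda_L)^n$, \eqref{superstable} gives $n\le C(1+U(\xi_x)^{1/2})$. Thus, almost surely, $E(\eta_{\Lambda_L})\le\lambda$ implies $U(\eta_{\Lambda_L})\ge\lambda^2/(2\|u\|_\varphi^2)-C|\lambda|$ for large $|\lambda|$. From \eqref{expmom} we get
\[
\log P\big(E(\eta_{\Lambda_L})\le\lambda\big)\le-\frac{\lambda^2}{2\|u\|_\varphi^2}+C|\lambda| .
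\]
By \eqref{expmom} and \eqref{superstable}, Proposition \ref{prop:ids} (b) applies with $\Theta(t)=t^2$. Taking $K$ large and $\veps\downarrow0$ completes the proof.
\end{proof}

\section{Singular interactions}\label{sec:singular}

\subsection{Main results}

We now assume the following condition.

\begin{description}
\item[(R)] $\lim_{x\to0}|x|^s\varphi(x)=c$ for some $s\ge0$ and $c\in(0,\infty)$.
\end{description}

We set $\varphi(0)=\lim_{x\to0}\varphi(x)\in(0,\infty]$ and
\[
\theta=\max\Big\{2,1+\frac sd\Big\},\qquad\nu_c=\frac s\theta,\qquad
\Theta(t)=\begin{cases}t^\theta&(s\ne d),\\ t^2\log(2+t)&(s=d).\end{cases}
\]
Hardin and Saff \cite{HS} proved that, for $s\ge d$, there is $C_{s,d}\in(0,\infty)$ such that
\begin{equation}\label{HS}
\min_{x_1,\dots,x_n\in[0,1]^d}\ \sum_{i\ne j}|x_i-x_j|^{-s}\sim C_{s,d}\,\Theta(n)\quad(n\to\infty),
\end{equation}
and that $C_{d,d}=|B(0,1)|$.

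Put $\varphi_1=\varphi$ and $\varphi_0(x)=c|x|^{-s}$. For $\iota\in\{0,1\}$ and a locally finite measure $\mu$, define
\[
\cE_\iota(\mu)=\begin{cases}
\frac12\iint\varphi_\iota(x-y)\,\mu(dx)\mu(dy)&(s<d),\\[2pt]
\frac c2C_{s,d}\int\rho^\theta dx&(s\ge d,\ \mu=\rho\,dx),\\[2pt]
\infty&(s\ge d,\ \mu\text{ not absolutely continuous}).
\end{cases}
\]
These functionals are increasing in $\mu$ and homogeneous of degree $\theta$. Let $\mathcal M$ be the set of finite measures with compact support.

\begin{theorem}\label{thm:singular}
Let $\varphi$ satisfy \textbf{(R)}.
\begin{description}
\item[(a)] (Classical regime) Suppose that \textbf{(U)} holds with $\nu<\nu_c$, and that $u_0$ is continuous on $\R^d\setminus\{0\}$. Suppose that $\varphi$ is locally bounded on $\R^d\setminus\{0\}$, and also continuous there if $s<d$. Then
\[
\log N(\lambda)\sim-K_1\Theta(|\lambda|),\qquad K_1=\inf\{\cE_1(\mu)\mid\mu\in\mathcal M,\ \mu(u)\ge1\}.
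\]
If $s\ge d$, then $K_1=\frac c2C_{s,d}\|u_0\|_{1+d/s}^{-1-s/d}$.
\item[(b)] (Quantum regime) Suppose that $\lim_{x\to0}|x|^\nu u_0(x)=-b$ with $b\in(0,\infty)$ and $\nu_c<\nu<\min\{2,d\}$. Then
\[
\log N(\lambda)\sim-K_0|\lambda|^{s/2}\,\Theta(|\lambda|^{1-\nu/2}),\qquad K_0=\inf\{\cE_0(\mu)\mid\mu\in\mathcal M,\ e(\mu)\le-1\},
\]
where, with $\psi$ ranging over the test functions,
\[
e(\mu)=\inf_\psi\Big\{\|\nabla\psi\|_2^2-b\iint\frac{\psi(x)^2}{|x-y|^\nu}\,dx\,\mu(dy)\Big\}.
\]
\end{description}
The constants $K_1$ and $K_0$ are positive and finite.
\end{theorem}

\begin{example}[Screened Coulomb potential]
Let $d=3$ and $u_0(x)=-be^{-|x|}/|x|$. The regime is quantum for $s<2$, where $\log N(\lambda)\sim-K_0|\lambda|^{1+s/2}$, and classical for $s>2$.

For $s=0$, the hydrogen ground state energy gives $e(\mu)\ge-b^2\mu(\R^3)^2/4$, with equality for a point mass. Hence $\log N(\lambda)\sim-2c|\lambda|/b^2$. This covers the Strauss process with any range and any activity.

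For $s=1$, for example $\varphi(x)=ce^{-|x|}/|x|$, put
\[
T(\psi)=\|\nabla\psi\|_2^2,\qquad D(\psi)=\iint\frac{\psi(x)^2\psi(y)^2}{|x-y|}\,dx\,dy .
\]
The Cauchy--Schwarz inequality for the Coulomb kernel is an equality when $\mu$ is a multiple of $\psi^2dx$. It gives $K_0=\frac c{2b^2}\inf_\psi(1+T)^2/D$. Let $\gamma=\sup_\psi(D-T)$, so that $-\gamma$ is the Pekar energy (see \cite{Lieb}). By scaling, the supremum of $D$ for a given $T$ is $2\sqrt{\gamma T}$. The optimal value of $T$ is then $1/3$, and
\[
\log N(\lambda)\sim-\frac{4c}{3b^2\sqrt{3\gamma}}\,|\lambda|^{3/2}.
\]
\end{example}

\begin{remark}
We do not treat a singularity of $u_0$ with the borderline exponent $\nu=\nu_c>0$. The results of \cite{N2} allow more general singularities of $u_0$, including multiple ones, and are not contained in Theorem \ref{thm:singular}.
\end{remark}

\subsection{Estimates of the energy}

The function $\Theta$ is convex, and $\Theta(at)/\Theta(t)\to a^\theta$ as $t\to\infty$. We have $\Theta(at)\ge a^\theta\Theta(t)$ for $a\ge1$. For each $\theta'>\theta$, we also have $\Theta(at)\ge a^{\theta'}\Theta(t)/C$ for $a\le1$.

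If a ball of small radius $r$ contains $n\ge2$ points of $\xi$, then $U(\xi)\ge r^{-s}\Theta(n)/C$. This follows from \textbf{(R)} directly if $s<d$, and with \eqref{HS} if $s\ge d$. By covering, for every $r_1>0$ there is $C$ such that
\begin{equation}\label{crude}
\Theta(M(\xi,r))\le C\big(1+r^sU(\xi)\big)\qquad(0<r\le r_1).
\end{equation}
In the same way, using H\"older's inequality if $s\ge d$, we get
\begin{equation}\label{crude2}
M(\mu,r)\le Cr^{\nu_c}\cE_\iota(\mu)^{1/\theta}.
\end{equation}
This holds for $0<r\le1$ if $\iota=1$, and for all $r>0$ if $\iota=0$.

The next lemma is a version of the known convergence of discrete energies to continuum energies (cf. \cite{BHS,HLSS,Serfaty}). We include a proof, since we need the upper bound on sets of configurations of sufficiently large volume.

\begin{lemma}\label{lem:gamma}
Let $m_k\to\infty$. Suppose either that $\iota=1$, $\ell_k=1$ and the hypotheses of Theorem \ref{thm:singular} (a) hold, or that $\iota=0$ and $\ell_k\to0$. Let $U_k$ be the energy for the pair potential $\varphi^{(k)}(x)=\ell_k^s\varphi(\ell_kx)$.
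\begin{description}
\item[(i)] If $\xi_k/m_k\to\mu$ vaguely, then $\liminf_kU_k(\xi_k)/\Theta(m_k)\ge\cE_\iota(\mu)$.
\item[(ii)] Let $\mu\in\mathcal M$, let $w\ge0$ be continuous, and suppose that $\cE_\iota(\mu)<\kappa<\infty$ and $\mu(w)>t>0$. Then there are $L$ and $C$ with the following property. For large $k$, there are $n_k\le Cm_k$ and a Borel set $A_k\subset(\Lambda_L)^{n_k}$ with $\log|A_k|\ge-Cm_k\log m_k$, on which
\[
\xi_x(w)\ge tm_k,\qquad U_k(\xi_x)\le\kappa\,\Theta(m_k).
\]
\end{description}
\end{lemma}

\begin{proof}
In both situations, $\varphi^{(k)}=(1+o(1))\varphi_\iota$ uniformly on bounded sets.

\emph{(The case $s<d$)} For $f\in C_c(\R^d)$ with $0\le f\le1$ and for $J>0$,
\[
(2+o(1))U_k(\xi_k)\ge\iint f(x)f(y)\min\{\varphi_\iota(x-y),J\}\,\xi_k(dx)\xi_k(dy)-J\xi_k(f).
\]
The integrand is continuous. Divide by $m_k^2$, and let $k\to\infty$, $J\uparrow\infty$ and $f\uparrow1$. This proves (i).

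For (ii), let $\omega_\delta$ be the uniform probability density on $B(0,\delta)$. We claim that $\cE_\iota(\mu*\omega_\delta)\to\cE_\iota(\mu)$ as $\delta\to0$. This is trivial for $s=0$, which occurs only with $\iota=0$. For $s>0$, the measure $\mu$ has no atoms, and $\varphi_\iota*\omega_\delta*\omega_\delta\to\varphi_\iota$ off the origin. On bounded sets we have
\[
\varphi_\iota*\omega_\delta*\omega_\delta(x)\le C|x|^{-s}\le C(1+\varphi_\iota(x)),
\]
so the claim follows by dominated convergence. We may thus assume that $\mu$ has a bounded density.

Sample $n_k=\lceil m_k\mu(\R^d)\rceil$ independent points from $\mu/\mu(\R^d)$, and let $A_k$ be the set where both required inequalities hold. The mean of $U_k/m_k^2$ tends to $\cE_\iota(\mu)<\kappa$. By Markov's inequality and the law of large numbers, the probability of $A_k$ stays bounded away from zero. Since the density is bounded, $|A_k|\ge C^{-n_k}$.

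\emph{(The case $s\ge d$)} Here $s=d(\theta-1)$. Fix $\veps>0$, and take a grid of cubes $Q$ of small side $h$ whose boundaries are $\mu$-null. We drop the interactions between different cubes and apply \textbf{(R)} and \eqref{HS} in each cube. This gives
\[
\liminf_k\frac{U_k(\xi_k)}{\Theta(m_k)}\ge(1-\veps)\frac c2C_{s,d}\sum_Qh^{-s}\mu(Q)^\theta=(1-\veps)\frac c2C_{s,d}\int\rho_h^\theta\,dx,
\]
where $\rho_h=h^{-d}\mu(Q)$ on $Q$. As $h\to0$, we have $\rho_h\,dx\to\mu$ vaguely. Weak compactness and lower semicontinuity in $L^\theta$ give (i).

For (ii), choose $\veps>0$ with $(1+\veps)\cE_\iota(\mu)<\kappa$. By approximation in $L^\theta$, we may assume that $\mu$ has a density $\sum_ia_i1_{P_i}$, where $a_i>0$ and the $P_i$ are finitely many disjoint closed cubes. We take them so small that $\sum_ia_i|P_i|\min_{P_i}w>t$, and that $\varphi^{(k)}(x)\le(1+\veps)c|x|^{-s}$ for $|x|\le2\max_i\operatorname{diam}P_i$ and large $k$.

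In $P_i$, place a configuration of $\lceil m_ka_i|P_i|\rceil$ points that minimizes the energy for $|x|^{-s}$. By \eqref{HS}, all mutual distances are at least $m_k^{-p}$ for some fixed $p>0$. Let $A_k$ be the product of the balls of radius $m_k^{-p-1}$ around these points. It has the required volume.

On $A_k$, every mutual distance changes by a factor $1+O(1/m_k)$, and the interactions between different cubes add up to $O(m_k^2)=o(\Theta(m_k))$. By \eqref{HS}, $U_k\le((1+\veps)\cE_\iota(\mu)+o(1))\Theta(m_k)$ on $A_k$. Finally, the continuity of $w$ gives $\xi_x(w)\ge tm_k$ for large $k$.
\end{proof}

Put $\Phi_1(\lambda)=\Theta(|\lambda|)$ and $\Phi_0(\lambda)=|\lambda|^{s/2}\Theta(|\lambda|^{1-\nu/2})$. The upper bounds reduce to a deterministic statement.

\begin{lemma}\label{lem:reduce}
Let $\iota=1$ in case (a) and $\iota=0$ in case (b), and suppose that $0<K_\iota<\infty$. Assume that $\kappa\ge K_\iota$ whenever there are $L>0$, $\lambda_k\to-\infty$ and configurations $\xi_k$ in $\Lambda_L$ with
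\begin{equation}\label{seq}
E(\xi_k)\le\lambda_k,\qquad U(\xi_k)\le\kappa\,\Phi_\iota(\lambda_k).
\end{equation}
Then $\limsup_{\lambda\downarrow-\infty}\log N(\lambda)/\Phi_\iota(\lambda)\le-K_\iota$.
\end{lemma}

\begin{proof}
Fix $\kappa<K_\iota$ and $L$. For large $|\lambda|$, the inequality $E(\eta_{\Lambda_L})\le\lambda$ forces $U(\eta_{\Lambda_L})>\kappa\Phi_\iota(\lambda)$. By \eqref{expmom}, this has probability at most $Ce^{-\kappa\Phi_\iota(\lambda)}$. Proposition \ref{prop:ids} (b) applies to $\Theta$, by \eqref{expmom} and \eqref{crude}. The function $\Phi_\iota$ is regularly varying, and it is $O(\Theta(|\lambda|))$; in case (b) this uses $\nu\theta>s$. Take $K$ large, and let $\veps\downarrow0$ and $\kappa\uparrow K_\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular} (a)}

Here $s>0$, so measures of finite energy have no atoms. Increasing $\nu$ slightly if necessary, we assume that $\nu>0$, and we fix $\beta\in(\nu,\nu_c)$.

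We split $B(0,1)$ into dyadic shells and its complement into unit cubes. Then \eqref{crude2} and \textbf{(U)} give $\mu(u)\le C\cE_1(\mu)^{1/\theta}$, so $K_1>0$. A measure with a bounded density shows that $K_1<\infty$. For $s\ge d$, the formula for $K_1$ is the duality between $L^\theta$ and $L^{1+d/s}$.

\emph{(Lower bound)} Let $\kappa>K_1$, and choose $\mu\in\mathcal M$ with $\cE_1(\mu)<\kappa$ and $\mu(u)>1$. As $\psi$ concentrates at the origin, $w_\psi\to u$ on $\R^d\setminus\{0\}$. By Fatou's lemma, there are a test function $\psi$ and $t>1$ with $\mu(w_\psi)>t$.

Given $\lambda_k\to-\infty$, apply Lemma \ref{lem:gamma} (ii) with $m_k=|\lambda_k|$ and $w=w_\psi$. For large $k$ we have $tm_k\ge|\lambda_k|+\|\nabla\psi\|_2^2$. Proposition \ref{prop:ids} (a) gives
\[
\log N(\lambda_k)\ge-\kappa\,\Theta(m_k)-Cm_k\log m_k .
\]
Since $\kappa>K_1$ is arbitrary, the lower bound follows.

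\emph{(Upper bound)} Assume \eqref{seq}, and write $m=|\lambda_k|$ and $\ell=m^{-1/2}$. Since $\beta\theta<s$, \eqref{crude} gives
\begin{equation}\label{clmass}
M(\xi_k,r)\le C(1+r^\beta m)\quad(0<r\le1),\qquad\xi_k(\R^d)\le Cm .
\end{equation}
Fix a small $r>0$. Take a continuous function $u_r$ with $0\le u_r\le u$ that equals $u$ outside $B(0,r)$. Summing \eqref{clmass} over dyadic shells, we obtain for every $x$
\[
\int_{\ell<|y-x|\le r}u(y-x)\,\xi_k(dy)\le C(\ell^{-\nu}+r^{\beta-\nu}m)=(Cr^{\beta-\nu}+o(1))\,m,
\]
with $C$ independent of $r$. Moreover,
\[
M(\xi_k,\ell)\,\ell^{2-\nu}\le C(\ell^{2-\nu}+\ell^{\beta-\nu})\to0 .
\]
By Lemma \ref{lem:form}, the region $|y-x|\le\ell$ therefore contributes $o(1)(\|\nabla\psi\|_2^2+m)$ to $\xi_k(w_\psi)$, uniformly in the test function $\psi$. Since $E(\xi_k)\le-m$, there are points $y_k$ with
\[
\xi_k\big(u_r(\cdot-y_k)\big)\ge(1-Cr^{\beta-\nu}-o(1))\,m .
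\]
The sequence $y_k$ is bounded, because $\xi_k(\R^d)\le Cm$ and $u_r$ vanishes at infinity. Translate $\xi_k$ by $-y_k$. Along a subsequence, $\xi_k/m$ then converges weakly to some $\mu\in\mathcal M$ with $\mu(u)\ge\mu(u_r)\ge1-Cr^{\beta-\nu}$. Lemma \ref{lem:gamma} (i) gives
\[
\kappa\ge\cE_1(\mu)\ge(1-Cr^{\beta-\nu})^\theta K_1 .
\]
Let $r\downarrow0$ and apply Lemma \ref{lem:reduce}. \qed

\subsection{Proof of Theorem \ref{thm:singular} (b)}

We use Lemma \ref{lem:form} for $|x-y|\le1$ and dyadic shells for $|x-y|>1$. As $\nu>\nu_c$, \eqref{crude2} then bounds the potential term in $e(\mu)$ by $C\cE_0(\mu)^{1/\theta}(\|\nabla\psi\|_2^2+1)$. Hence $e(\mu)>-1$ if $\cE_0(\mu)$ is small, and so $K_0>0$. A large multiple of a bounded density shows that $K_0<\infty$.

For $\lambda=\lambda_k\to-\infty$, we put
\[
\ell=\ell_k=|\lambda|^{-1/2},\qquad m=m_k=\ell^{\nu-2},\qquad u^{(k)}(x)=\ell^\nu u(\ell x).
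\]
Then $\Phi_0(\lambda)=\ell^{-s}\Theta(m)$, and $u^{(k)}(x)=(1+o(1))b|x|^{-\nu}$ uniformly on bounded subsets of $\R^d\setminus\{0\}$. Let $\tilde\xi$ be the image of $\xi$ under $x\mapsto x/\ell$, and let $\psi_\ell=\ell^{-d/2}\psi(\cdot/\ell)$. We have $U(\xi)=\ell^{-s}U_k(\tilde\xi)$ and
\begin{equation}\label{scale}
\|\nabla\psi_\ell\|_2^2-\xi(w_{\psi_\ell})=|\lambda|\Big\{\|\nabla\psi\|_2^2-\frac1m\iint u^{(k)}(y-x)\psi(x)^2\,dx\,\tilde\xi(dy)\Big\}.
\end{equation}

\emph{(Lower bound)} Let $\kappa>K_0$. After multiplying a nearly optimal measure by a number slightly larger than one, we find $\mu\in\mathcal M$, a test function $\psi$ and a number $t$ such that
\[
\cE_0(\mu)<\kappa,\qquad\mu(w)>t>1+\|\nabla\psi\|_2^2,\qquad\text{where } w=b|\cdot|^{-\nu}*\psi^2 .
\]
Take $A_k$ from Lemma \ref{lem:gamma} (ii). By \eqref{scale}, for large $k$, the set $\ell A_k$ and the function $\psi_\ell$ satisfy the hypothesis of Proposition \ref{prop:ids} (a) with $L=1$. Since $\ell$ is a fixed power of $m$, we have $\log|\ell A_k|\ge-Cm\log m$. Therefore
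\[
\log N(\lambda_k)\ge-\kappa\,\ell^{-s}\Theta(m)-Cm\log m=-(\kappa+o(1))\,\Phi_0(\lambda_k).
\]

\emph{(Upper bound)} Assume \eqref{seq}, and put $\mu_k=\tilde\xi_k/m$. Applying \eqref{crude} with $r_1=\operatorname{diam}\Lambda_L$, we get
\begin{equation}\label{qmass}
M(\mu_k,R)\le CR^{\nu_c}\quad(R\ge1),\qquad\mu_k(\R^d)\le C\ell^{-\nu_c}.
\end{equation}
By \textbf{(U)}, $u^{(k)}(x)\le C(|x|^{-\nu}+\ell^\nu)$ for $x\ne0$.

Fix a large $R$, and split the potential term in the braces in \eqref{scale} into three parts.
\begin{itemize}
\item The region $|x-y|>R$ contributes at most $C(R^{\nu_c-\nu}+\ell^{\nu-\nu_c})$, by \eqref{qmass} and a dyadic decomposition.
\item The region $|x-y|<1/R$ contributes at most $CR^{-\alpha}(\|\nabla\psi\|_2^2+1)$, by Lemma \ref{lem:form}.
\item In the remaining region, $u^{(k)}\le(1+o(1))g_R$. Here $g_R\in C_c(\R^d)$ satisfies $0\le g_R\le b|x|^{-\nu}$, with equality on the right for $1/R\le|x|\le R$.
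\end{itemize}
By \eqref{qmass}, the functions $G_k(x)=\int g_R(y-x)\,\mu_k(dy)$ are uniformly bounded. Since $E(\xi_k)\le\lambda_k$, there are numbers $\delta_R$, tending to zero as $R\to\infty$, such that for large $k$ some test function $\psi_k$ satisfies
\begin{equation}\label{trunc}
(1-\delta_R)\|\nabla\psi_k\|_2^2-\int G_k\psi_k^2\,dx\le-1+\delta_R .
\end{equation}

We apply \eqref{ims} with the functions $\chi_j(\cdot/R)$ and select one of the normalized pieces of $\psi_k$. After increasing $\delta_R$ by $O(R^{-2})$ and translating $\mu_k$, we may thus assume that $\psi_k$ is supported in $\Lambda_{2R}$. By \eqref{trunc}, $\psi_k$ is bounded in $H_0^1(\Lambda_{2R})$.

Along a subsequence, $\psi_k\to\psi$ weakly in $H_0^1(\Lambda_{2R})$ and strongly in $L^2$, and $\mu_k\to\mu$ vaguely. Then $G_k\to\int g_R(y-\cdot)\,\mu(dy)$ boundedly and pointwise, so \eqref{trunc} passes to the limit. Let $\mu'$ be the restriction of $\mu$ to a large ball. Since $g_R$ is bounded and at most $b|x|^{-\nu}$, and $\psi$ is an $H^1$ limit of test functions, we conclude that $e(\mu'/(1-\delta_R))\le-1$. Lemma \ref{lem:gamma} (i) now gives
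\[
\kappa\ge\cE_0(\mu)\ge\cE_0(\mu')\ge(1-\delta_R)^\theta K_0 .
\]
Let $R\to\infty$ and apply Lemma \ref{lem:reduce}. \qed

\end{document}
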